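\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bottom=3cm, top=3cm, left=3.5cm, right=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\distr}{\mathcal{D}}
\newcommand{\sdistr}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{{\mathrm d}}
\newcommand{\pt}{\partial}
\newcommand{\dv}{\operatorname{div}}

\title[Short proof of convergence to the intrinsic sub-Laplacian]{A short
  proof of convergence to the intrinsic sub-Laplacian on a hypersurface}
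\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Barilari and Habermann proved that, away from characteristic points, the
  Laplace--Beltrami operators induced on a hypersurface by the Riemannian
  approximations of a contact sub-Riemannian manifold converge to the
  intrinsic sub-Laplacian. We give a short proof by exhibiting a single
  formula, smooth in the approximation parameter $\eps\in\R$, which is the
  Laplace--Beltrami operator for $\eps\neq 0$ and the sub-Laplacian for
  $\eps=0$. Convergence of all derivatives at the optimal rate $\eps^2$
  follows as well. We also recover their results on the three families of
  model hypersurfaces from one common computation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A standard way of studying a hypersurface in a sub-Riemannian manifold is to
approximate the ambient structure by Riemannian metrics and to pass to the
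limit in the induced geometry. Danielli, Garofalo and Nhieu~\cite{DGN} recover
the horizontal perimeter measure in Heisenberg groups in this manner, Grong,
Hidalgo and Vega-Molino~\cite{GHV} derive a Gauss--Bonnet theorem, and
Verzellesi~\cite{V} obtains variation formulae for mean curvature
functionals.

The limit of the induced Laplace--Beltrami operators is determined by
Barilari, Boscain, Cannarsa and Habermann~\cite{BBCH} for surfaces in
three-dimensional contact sub-Riemannian manifolds. Barilari and
Habermann~\cite{BH} treat all dimensions and identify the limit with an
intrinsically defined sub-Laplacian. Both proofs expand the operators in an
adapted frame on the hypersurface. In~\cite{BH}, one first shows that the
normals and the rescaled induced volume forms converge. One then completes a
horizontal frame by a normalised projection of the Reeb vector field and finds
the limit of each term in the expansion, for which the derivatives of the
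volume densities and of the normalising factor have to be controlled.

The purpose of this article is to show that the frame, the expansion and all
of these separate limits can be dispensed with. Although the approximating
metrics blow up as $\eps\to 0$, their gradients are polynomial in $\eps$.
When the induced operator is written in terms of ambient gradients and one
fixed volume form, we can simply put $\eps=0$, and what we read off is the
definition of the sub-Laplacian.

The ingredients are familiar. Cheng and Hwang~\cite[Appendix]{CH} describe
Riemannian and horizontal gradients and area elements in a unified way,
starting from a non-negative inner product on covectors and an independent
volume form. Rizzi and Rossi~\cite{RR} use that, for a fixed measure, the
approximating operators on the ambient manifold are affine in $\eps^2$. The
formula for the unit normal and the scaling of the ambient volume, both of
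which we verify below, also occur in~\cite{BH}. Our contribution is the
observation that these facts already prove the convergence on the
hypersurface.

\medskip

We work in the setting of~\cite{BH}. Thus, $M$ is a smooth manifold of
dimension $2n+1$, where $n\geq 1$, with a one-form $\omega$ for which
\[
  \Omega=\omega\wedge(\db\omega)^n
\]
is a volume form. The contact structure $\distr=\ker\omega$ carries a smooth
fibre inner product $g$, with volume form $\mathrm{vol}_g$, and $\omega$ is
scaled so that
\begin{equation}\label{eq:normalise}
  (\db\omega)^n|_\distr=n!\,\mathrm{vol}_g\;.
\end{equation}
We write $X_0$ for the Reeb vector field, so that $\omega(X_0)=1$ and
$\iota_{X_0}\db\omega=0$.

Given a smooth oriented embedded hypersurface $S\subset M$, a point $x\in S$
is called characteristic if $T_xS=\distr_x$. The remaining points form an open
subset $\Sigma$ of $S$, on which $\sdistr=\distr\cap TS$ is a distribution of
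rank $2n-1$.

\subsection{Convergence to the intrinsic sub-Laplacian}
We first recall the operator constructed in~\cite{BH}. The divergence with
respect to a volume form $\mu$ is given by
$\mathcal{L}_V\mu=(\dv_\mu V)\mu$, and it does not change when $\mu$ is
multiplied by a non-zero constant.

\begin{definition}\label{defn:lap}
  Let $N$ be the unit vector field in $\distr$ along $\Sigma$ which is
  orthogonal to $\sdistr$ and for which $\mu=(\iota_N\Omega)|_{T\Sigma}$ is
  positive. For $f\in C^\infty(\Sigma)$, let $\nabla_Sf$ be the section of
  $\sdistr$ with $g(\nabla_Sf,\cdot)=\db f$ on $\sdistr$. The intrinsic
  sub-Laplacian is
  \[
    \Delta f=\dv_\mu(\nabla_Sf)\;.
  \]
\end{definition}

For $\eps\neq 0$, the splitting $TM=\distr\oplus\R X_0$ defines the Riemannian
metric
\[
  \overline{g}^\eps=g\oplus\frac{1}{\eps^2}(\omega\otimes\omega)\;.
\]
Let $\Delta^\eps$ be the Laplace--Beltrami operator of the metric which
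$\overline{g}^\eps$ induces on $S$, and put $\Delta^0=\Delta$. The last
assertion of the following result is the main theorem
\cite[Theorem~5]{BH} of Barilari and Habermann.

\begin{theorem}\label{thm:limit}
  For every $f\in C^\infty(\Sigma)$, the function
  $(\eps,x)\mapsto\Delta^\eps f(x)$ is smooth on $\R\times\Sigma$, and
  $\Delta^\eps f-\Delta f$ as well as each of its derivatives in $x$ is
  $O(\eps^2)$ as $\eps\to 0$, uniformly on compact subsets of $\Sigma$.
  In particular, if $f\in C_c^\infty(\Sigma)$, then
  $\Delta^\eps f\to\Delta f$ uniformly on $\Sigma$.
\end{theorem}

\subsection{Model hypersurfaces}\label{sec:intromodel}
The other results stated in the introduction of~\cite{BH} concern three
families of examples and are independent of Theorem~\ref{thm:limit}. We
describe the examples in complex notation. Let $\langle\cdot,\cdot\rangle$ be
the real Euclidean inner product on $\CC^n$, and let $\lambda$ be the one-form
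with $\lambda_z=\langle iz,\cdot\rangle$. The Heisenberg group
$\Heis^n=\CC^n\times\R$, with points $(z,w)$, and its model hypersurface are
given by
\[
  \omega=\tfrac12\lambda-\db w\;,\qquad g=|\db z|^2\big|_\distr\;,\qquad
  S=\{w=0\}\;.
\]
For $k>0$ and $s=\pm1$, we equip $\CC^n\times\CC$ with
$\eta=|\db z|^2+s|\db w|^2$ and set
\[
  M=\left\{s|z|^2+|w|^2=1\right\}\;,\qquad
  \omega=\frac{\lambda+\operatorname{Im}(\overline{w}\,\db w)}{2k^2}\;,\qquad
  g=\frac{\eta|_\distr}{k^2}\;.
\]
For $s=1$ this is the sphere, with model hypersurface $S=\{w\in\R\}$, and for
$s=-1$ it is the anti-de Sitter space, with model hypersurface
$S=\{w\in(0,\infty)\}$. In these three cases, respectively, let
\[
  h(r)=r\;,\qquad h(r)=k^{-1}\sin(kr)\;,\qquad h(r)=k^{-1}\sinh(kr)\;,
\]
where $r$ ranges over $I=(0,\frac{\pi}{k})$ for the sphere and over
$I=(0,\infty)$ otherwise. We introduce polar coordinates
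$(r,\theta)\in I\times S^{2n-1}$ on $S\cap\{z\neq 0\}$ by $z=r\theta$ in
$\Heis^n$, and by $(z,w)=(kh(r)\theta,h'(r))$ in the other two spaces. With
$\sigma$ denoting the standard volume form of the unit sphere
$S^{2n-1}\subset\CC^n$, we orient by $\db r\wedge\sigma$. The next two
statements are \cite[Proposition~6 and Theorem~7]{BH}, together with the
consequence for stochastic completeness drawn there.

\begin{proposition}\label{propn:vol}
  For each model hypersurface, $\Sigma=S\cap\{z\neq0\}$ and
  \[
    \mu=\frac{n!}{2}\,h(r)^{2n}\,\db r\wedge\sigma\;.
  \]
\end{proposition}

\begin{theorem}\label{thm:radial}
  For each model hypersurface, the diffusion on $\Sigma$ generated by
  $\frac12\Delta$ has infinite lifetime, and its radial part is the diffusion
  on $I$ generated by
  \[
    \frac12\frac{\pt^2}{\pt r^2}+n\frac{h'(r)}{h(r)}\frac{\pt}{\pt r}\;.
  \]
  In the three cases, this is respectively the Bessel, the Legendre and the
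  hyperbolic Bessel process of order $2n+1$.
\end{theorem}

\subsection*{Organisation of the article}
Section~\ref{sec:lap} contains the whole proof of Theorem~\ref{thm:limit},
followed by an example showing that the rate is optimal.
Section~\ref{sec:model} proves Proposition~\ref{propn:vol} and
Theorem~\ref{thm:radial}. No result of~\cite{BH} is used.

\section{Intrinsic sub-Laplacian as member of a smooth family}
\label{sec:lap}
We treat the Riemannian and the sub-Riemannian case together. Let $E^\eps$ be
the Euclidean vector bundle $(TM,\overline{g}^\eps)$ if $\eps\neq0$, and
$(\distr,g)$ if $\eps=0$. For a smooth function $F$ on an open subset of $M$,
let $\nabla^\eps F$ be the section of $E^\eps$ which represents
$\db F|_{E^\eps}$. For $\eps\neq 0$, the vector $\eps X_0$ is a unit normal to
$\distr$, and therefore
\begin{equation}\label{eq:grad}
  \nabla^\eps F=\nabla^0F+\eps^2(X_0F)X_0
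  \qquad\text{for all }\eps\in\R\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
  Near a point of $\Sigma$, write $S=\{u=0\}$ with $\db u\neq 0$, and extend
  $f$ to a smooth function $F$. As there are no characteristic points in
  $\Sigma$, we have $\db u|_\distr\neq 0$ there. Hence the squared length
  $\db u(\nabla^\eps u)$ of $\nabla^\eps u$ is positive for every
  $\eps\in\R$, including $\eps=0$. By~\eqref{eq:grad}, it follows that
  \[
    N^\eps=\frac{\nabla^\eps u}{\sqrt{\db u(\nabla^\eps u)}}\;,\qquad
    V^\eps=\nabla^\eps F-\db F(N^\eps)N^\eps\;,\qquad
    \mu^\eps=(\iota_{N^\eps}\Omega)|_{T\Sigma}
  \]
  are jointly smooth in $\eps\in\R$ and $x\in\Sigma$, and $\mu^\eps$ vanishes
  nowhere because $\db u(N^\eps)>0$. Here $N^\eps$ is a unit normal to the
  hyperplane $E^\eps\cap TS$ of $E^\eps$. The vector $V^\eps$ is the
  orthogonal projection of $\nabla^\eps F$ onto this hyperplane, so it
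  represents $\db f$ there. We claim that
  \begin{equation}\label{eq:family}
    \Delta^\eps f=\dv_{\mu^\eps}V^\eps\qquad\text{for all }\eps\in\R\;.
  \end{equation}
  For $\eps=0$, this is Definition~\ref{defn:lap}, since $V^0=\nabla_Sf$ and
  $\mu^0=\pm\mu$. For $\eps\neq0$, the field $V^\eps$ is the Riemannian
  gradient of $f$ on $S$. Moreover, by~\eqref{eq:normalise}, the form $\Omega$
  takes the value $\pm n!\,\eps$ on $\eps X_0$ followed by an orthonormal
  basis of $\distr$. Thus $\Omega$ is a constant multiple of the volume form
  of $\overline{g}^\eps$, and so $\mu^\eps$ is a constant multiple of the
  induced Riemannian volume form of $S$. This proves~\eqref{eq:family}.

  In a chart of $\Sigma$ where $\mu^\eps$ has coefficient $\rho^\eps$, the
  right-hand side of~\eqref{eq:family} reads
  $(\rho^\eps)^{-1}\sum_j\pt_j(\rho^\eps V^\eps_j)$, which is smooth in
  $(\eps,x)$. It is also even in $\eps$, so Taylor's theorem gives the bounds
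  $O(\eps^2)$ on compact sets. The last assertion follows because
  $\Delta^\eps f$ and $\Delta f$ vanish outside the support of $f$.
\end{proof}

Formula~\eqref{eq:family} also lends itself to explicit computations.

\begin{example}
  For the hypersurface $\{w=0\}$ in $\Heis^n$, take $u=w$ and $F=r=|z|$. We
  have $X_0=-\pt_w$ and $\db w=\frac12\lambda$ on $\distr$, which gives
  $\db u(N^\eps)=(r^2/4+\eps^2)^{1/2}$. Since $\Omega$ has constant
  coefficient, $\mu^\eps$ is a constant multiple of $(r^2+4\eps^2)^{1/2}$
  times the Euclidean volume form of $\CC^n$. The field
  $\nabla^\eps F=\pt_r$ is tangent to $S$, so $V^\eps=\pt_r$ and
  \[
    \Delta^\eps r=\frac{2n-1}{r}+\frac{r}{r^2+4\eps^2}
    =\Delta r-\frac{4\eps^2}{r(r^2+4\eps^2)}\;.
  \]
  Hence the rate $\eps^2$ cannot be improved, and for
  $f\in C^\infty(\Sigma)$ the convergence need not be uniform near a
  characteristic point.
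\end{example}

\begin{remark}
  The proof uses neither the equation $\iota_{X_0}\db\omega=0$ nor any
  bracket-generating property. It applies verbatim to any corank one
  distribution $\distr=\ker\omega$ with a fibre inner product and to any
  vector field $X_0$ with $\omega(X_0)=1$, provided that $\Omega$ is taken to
  be a non-zero constant multiple of the volume form of $\overline{g}^1$.
\end{remark}

\section{Canonical hypersurfaces in the three model spaces}
\label{sec:model}
In~\cite{BH}, the form $\mu$ is found separately for each model space from
Cartesian expressions for $\Omega$ and $N$. We instead express $\mu$ through
the restricted contact form $\zeta=\omega|_{TS}$, using two properties which
the three cases share.

First, there is a fibrewise isometry $J$ of $(\distr,g)$ such that
\begin{equation}\label{eq:J}
  J^2=-1\quad\text{and}\quad\db\omega|_\distr=g(J\cdot,\cdot)\;.
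\end{equation}
In $\Heis^n$, we identify $\distr$ with $\CC^n$ through $\db z$ and let $J$ be
multiplication by $i$, noting that
$\db\lambda=2\langle i\,\cdot,\cdot\rangle$. In the other two spaces, the map
$J(z,w)=(iz,siw)$ preserves $\eta$, and
\[
  \omega_p=\frac{\eta(Jp,\cdot)}{2k^2}\;,\qquad
  \db\omega=\frac{\eta(J\cdot,\cdot)}{k^2}\;.
\]
Thus $\distr_p$ is the $\eta$-orthogonal complement of $p$ and $Jp$, which is
invariant under $J$. It is positive definite because
$\eta(p,p)=\eta(Jp,Jp)=s$ and $\eta(p,Jp)=0$. This proves~\eqref{eq:J}, which
in turn implies the normalisation~\eqref{eq:normalise}.

Second, let $\alpha$ be the restriction of $\lambda$ to $S^{2n-1}$, and put
$\kappa=0$ for $\Heis^n$ and $\kappa=sk^2$ otherwise. Then $h''=-\kappa h$ and
$(h')^2+\kappa h^2=1$. Substituting the polar coordinates of
Section~\ref{sec:intromodel} into $\omega$ and $g$, we obtain in all three
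cases
\begin{equation}\label{eq:polar}
  \zeta=\tfrac12h^2\alpha\;,\qquad
  \sdistr=\R\pt_r\oplus\ker\alpha\;,\qquad
  g|_\sdistr=\left(\db r^2+h^2|\db\theta|^2\right)\big|_\sdistr\;.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{propn:vol}]
  The form $\zeta$ is a constant multiple of $\lambda|_{TS}$, so it vanishes
  where $z=0$. By~\eqref{eq:polar}, it vanishes nowhere else. This identifies
  $\Sigma$.

  The form $\iota_{\pt_r}\db\zeta=hh'\alpha$ vanishes on $\sdistr$. Hence,
  by~\eqref{eq:J}, the unit vector $\nu=-J\pt_r$ is orthogonal to $\sdistr$,
  that is, $\nu=\pm N$. On $\sdistr$ we further have
  $\iota_\nu\db\omega=g(\pt_r,\cdot)=\db r$, so on $T\Sigma$ the forms
  $\iota_\nu\db\omega$ and $\db r$ differ by a multiple of $\zeta$. As
  $\omega(\nu)=0$, it follows that, on $T\Sigma$,
  \begin{align*}
    \iota_\nu\Omega
    &=n\,(\iota_\nu\db\omega)\wedge\omega\wedge(\db\omega)^{n-1}\\
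    &=n\,\db r\wedge\zeta\wedge(\db\zeta)^{n-1}
    =\frac{n}{2^n}\,h^{2n}\,\db r\wedge\alpha\wedge(\db\alpha)^{n-1}\;.
  \end{align*}
  For a unitary basis $(\theta,e_2,\dots,e_n)$ of $\CC^n$, evaluation on
  $(i\theta,e_2,ie_2,\dots,e_n,ie_n)$ shows that
  $\alpha\wedge(\db\alpha)^{n-1}=2^{n-1}(n-1)!\,\sigma$. Therefore
  $\iota_\nu\Omega=\frac{n!}{2}h^{2n}\db r\wedge\sigma$ on $T\Sigma$. This
  form is positive, so it equals $\mu$.
\end{proof}

It remains to analyse the diffusion. For its lifetime, we use the Lyapunov
function argument of Khasminskii~\cite{K}.

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
  By~\eqref{eq:polar}, we have $\nabla_Sr=\pt_r$. Thus
  Proposition~\ref{propn:vol} gives, for all $\phi\in C^\infty(I)$,
  \[
    \Delta(\phi(r))=h^{-2n}\left(h^{2n}\phi'\right)'
    =\phi''+2n\frac{h'}{h}\phi'\;.
  \]
  Hence, up to the lifetime of the diffusion $(\xi_t)$ generated by
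  $\frac12\Delta$, the process $r(\xi_t)$ solves the martingale problem for
  the stated operator on $I$, whose coefficients are smooth.

  Taking $\phi=h^q$ for $q\in\R$, we find
  \[
    \Delta h^q=q(q+2n-1)h^{q-2}-\kappa q(q+2n)h^q\;.
  \]
  The function $W=h^{1-2n}+h^2\geq1$ therefore satisfies
  $\frac12\Delta W\leq cW$ for some constant $c>0$. It tends to infinity at
  both ends of $I$, so its sublevel sets in $\Sigma$ are compact. Let
  $\xi_0=x$ and, for $L>W(x)$, let $\tau_L$ be the first time at which
  $W(\xi_t)=L$. By It\^o's formula, $e^{-ct}W(\xi_t)$ stopped at $\tau_L$ is a
  supermartingale, whence
  \[
    \mathbb{P}(\tau_L\leq t)\leq\frac{e^{ct}W(x)}{L}\;.
  \]
  Letting $L\to\infty$ shows that the lifetime is almost surely infinite. In
  particular, the diffusion almost surely never reaches a characteristic
  point.
\end{proof}

\end{document}
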